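# Fairness Can Pay for Exploration: Optimal Regret for Contextual Pricing with Strategic Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Sun study contextual pricing in which the prices of two groups may differ by at most $\delta$ and buyers may misreport their group. They prove regret $O(\sqrt{dT/(q(1-q))}+H(T))$, where $d$ is the dimension, $q$ is a group proportion, and $H(T)$ controls the expected number $M$ of misreports. We give a policy with regret $O(\sqrt T+M)$, uniformly in $d$ and $q$, even for adversarial contexts. The same policy has regret $O((d+1/\kappa)\log T+M)$, where $\kappa$ measures how far the optimal fair prices are from linear. For two groups and continuous features, $\kappa>0$ whenever the constraint binds with probability strictly between 0 and 1. The policy knows neither $\kappa$ nor $M$. For two equal groups we prove a matching lower bound jointly in $T,d,\kappa,M$. We also determine which instances have local minimax regret $\Theta(\log T)$ and which have $\Theta(\sqrt T)$.

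## 1. Model

There are $K$ groups with known proportions $q_j>0$. Group $j$ has an unknown parameter
$$\theta_j=(\beta_j,a_j)\in\Theta:=\{(\beta,a)\in\mathbb R^d\times\mathbb R:\ \|\beta\|\le1,\ \underline a\le a\le1\},\qquad \underline a>0 .$$
The fair price menus are $F=\{p\in\mathbb R^K:|p_i-p_j|\le\delta\text{ for all }i,j\}$. Prices lie in an interval $I=[p_-,p_+]\subset[-1,1]$ of length at least $\delta+2\omega$, where $\omega>0$.

Let $\mathcal F_{t-1}$ denote the whole past. Round $t\le T$ proceeds as follows.

1. A context $x_t$ with $\|x_t\|\le1$ is revealed. It may depend arbitrarily on the past. Any intercept is a coordinate of $x_t$.
2. The true group $G_t\sim q$ is drawn independently of $(\mathcal F_{t-1},x_t)$. The buyer chooses a report $J_t$, which may depend arbitrarily on $\mathcal F_{t-1},x_t,G_t$, the parameters and the policy.
3. The seller chooses a menu $P_t\in F\cap I^K$ using its past observations, $x_t$ and fresh randomness. It charges $P_{t,J_t}$.
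4. The seller records $J_t$ and the demand $y_t=\beta_{G_t}^\top x_t-a_{G_t}P_{t,J_t}+\epsilon_t$. Given everything earlier, $\epsilon_t$ has mean zero and fourth moment at most 3.

Put
$$R(p;x)=\sum_jq_jp_j(\beta_j^\top x-a_jp_j),\qquad p^*(x)=\arg\max_{p\in F}R(p;x).$$
We assume $p_t^*:=p^*(x_t)\in I^K$. The regret and the expected number of misreports are
$$\mathrm{Reg}_T=\mathbb E\sum_{t\le T}\big[R(p_t^*;x_t)-P_{t,J_t}y_t\big],\qquad M=\sum_{t\le T}\mathbb P(J_t\ne G_t).$$
Throughout, $C$ denotes a constant depending only on $\underline a$ and $\omega$.

**Relation to Liu and Sun [1].** Their model is the case $K=2$ with i.i.d. contexts, after rescaling prices, features and demand by their boundedness and noise constants. Their price cap $B$ is only a rough upper bound, so we may take $B\ge2\delta$. This gives $I=[0,1]$ and $\omega=1/4$.

Their disadvantaged buyers, of proportion $q$, misreport when the estimated price gap exceeds a cost $C_0>\delta$. Their Assumption 3 says that each estimated price has error $o(1)$, except with probability $\eta_t$. As in their Lemma 2, for a fair policy this gives
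$$M\le t_0+2qH(T),\qquad H(T)=\sum_{t\le T}\eta_t,\tag{1}$$
where $t_0$ is the time after which the error bound is below $(C_0-\delta)/2$. The deduction only needs the estimates to be close to some fair price rule, such as the current rule, an earlier one, or an average. Theorem 1 below makes no assumption on how buyers learn.

## 2. Previous results and new results

### Previous results

To my knowledge, the best bound for this model is [1, Theorem 2]. For large $T$,
$$\mathrm{Reg}_T\le\sqrt{\frac{c_2dT}{q(1-q)}}+c_3qH(T).$$
It requires i.i.d. contexts with a nonsingular second-moment matrix, and $c_2$ grows as the least eigenvalue decreases. That paper also proves an $\Omega(\sqrt T)$ lower bound on a non-contextual family. Earlier work on non-contextual fair pricing with truthful buyers includes [2, 3].

For one truthful group, the following bounds are known in a model where the price slope may also depend on the context:

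- $\tilde O(d\sqrt T)$ for arbitrary contexts [4];
- $\tilde O(\sqrt{dT})$ for i.i.d. contexts [5];
- $\tilde O(\sqrt T)$ for i.i.d. anti-concentrated contexts, once $T$ exceeds a polynomial in $d$ [6].

Random price shocks are used to learn a constant slope in [7, 8]. Logarithmic regret is known given side information, such as a known point on the demand curve [9, 10].

### New results

Let $\rho_j\in[0,1]$ be the largest number such that, almost surely, for all $t$ and all $w\in\mathbb R^d$,
$$\mathbb E\big[\,|p^*_j(x_t)-w^\top x_t|\ \big|\ \mathcal F_{t-1}\big]\ge\rho_j .$$
For i.i.d. contexts, $\rho_j$ is the $L^1$ distance from $p_j^*$ to the linear functions. Define $\kappa=\min_jq_j\rho_j^2$, which may be zero. Define also
$$\psi_n(D)=\begin{cases}D\,\big(1+\log(\sqrt n/D)\big),&0<D<\sqrt n,\\ \sqrt n,&\sqrt n\le D\le\infty.\end{cases}$$
This function is nondecreasing in $n$ and $D$, and it is concave and subadditive in $D$. For $D\le\sqrt n$ it is within absolute constant factors of $D\log(1+n/D^2)$.

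**Theorem 1 (upper bound).** The policy of Section 3 posts a fair menu in every round, uses neither $\kappa$ nor $M$, and satisfies
$$\mathrm{Reg}_T\le C\big[K\psi_{T/K}(d+1/\kappa)+M\big]\le C\Big[\min\big\{\sqrt{KT},\ K(d+1/\kappa)\log(eT)\big\}+M\Big].$$

**Corollary.** In the setting of [1], with buyers satisfying (1),
$$\mathrm{Reg}_T\le C\Big[\min\big\{\sqrt T,\ (d+1/\kappa)\log(eT)\big\}+t_0+qH(T)\Big].$$
Moreover, $\kappa>0$ if the non-intercept features have a density and the unconstrained optimal prices violate the constraint with probability in $(0,1)$.

For example, the main simulation in [1, Section 5] has unconstrained gap $\frac12+\frac{x_1}8+\frac{x_2}4+\frac{x_3}4$, with $x_i\sim\mathrm{Unif}(-2,2)$ and $\delta=0.799$. There our regret is $O(\log T+M)$. The exploration phase of [1] alone costs order $\sqrt T$.

**Theorem 2 (lower bounds).** Let $I=[0,1]$, $\delta=1/8$, $\underline a=1/4$, and let the noise be standard Gaussian. There is an absolute $c>0$ such that the following hold for every policy.

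(a) For any $K$ and $q$, some truthful instance with $d=1$ has $\mathrm{Reg}_T\ge c\sum_{j:\,q_jT\ge1}\sqrt{q_jT}$.

(b) Let $K=2$, $q=(\frac12,\frac12)$, $d\ge3$, $0\le\kappa_0\le10^{-6}$ and $0\le M_0\le T$. Some instance with i.i.d. contexts, $\kappa\ge\kappa_0$ and $M\le M_0$ has
$$\mathrm{Reg}_T\ge c\,[\psi_T(d+1/\kappa_0)+M_0].$$

Part (a) is the argument of [9] applied to each group. It shows that $\sqrt T$ is optimal for two groups of any proportions, and that $\sqrt{KT}$ is optimal for $K\le T$ equal groups. Part (b) matches Theorem 1, including the logarithm.

**Theorem 3 (dichotomy).** Fix an i.i.d. context law, standard Gaussian noise and truthful buyers. Let $\theta$ be interior to $\Theta^K$. Suppose its fair prices lie in a compact subset of the interior of $I$, and none is almost surely zero. On every sufficiently small neighbourhood of $\theta$, the minimax regret as $T\to\infty$ is

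- $\Theta(\sqrt T)$ if some $p_j^*$ is almost surely linear in $x$;
- $\Theta(\log T)$ otherwise.

### Ideas and credit

Marginal revenue equals demand minus $a_jp$. Demand at the posted price can be forecast without exploration, so only the scalar $a_j$ needs experiments. A shock common to all groups provides such experiments and preserves fairness.

If the price is nonlinear in $x$, then $a_j$ can be estimated without shocks. We do this by constructing a sign sequence that is nearly orthogonal to the contexts but correlated with the price. Misreports can bias this estimate, so we treat it as a hint. The shocks grow as the data pull the working estimate away from the hint.

We borrow price shocks from [7, 8], the online Newton step from [11], and a drift argument in the style of [12]. The barrier regularizer and self-bounding steps are in the style of [13, 14]. Schiffer and Janson [15] observed that safety constraints can give free exploration in linear control. The lower bounds build on uninformative prices [16] and the van Trees method [9, 17].

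## 3. The policy

Write $\phi(x,p)=(x,-p)$. Then $\|\phi\|^2\le2$, and $|\theta^\top\phi|\le2$ for $\theta\in\Theta$. Let $\mathrm{clip}$ be the projection onto $[\underline a,1]$, and let $\operatorname{sgn}0=1$.

Before seeing $x_t$, the policy holds:

- forecasters $\tilde\theta_{t,j}=(\tilde\beta_{t,j},\tilde a_{t,j})\in\Theta$;
- separate slope estimates $\hat a_{t,j}\in[\underline a,1]$;
- an exploration level $v_t\in(0,1]$.

### 3.1 Prices and forecasts

Let $F_t=F\cap[p_-+\omega\sqrt{v_t},\ p_+-\omega\sqrt{v_t}]^K$ and
$$\bar p_t=\arg\max_{p\in F_t}\sum_jq_j\Big[\tilde\beta_{t,j}^\top x_t\,p_j-\tfrac12(\tilde a_{t,j}+\hat a_{t,j})p_j^2\Big].\tag{2}$$
Draw $\xi_t=\pm\omega\sqrt{v_t}$ with a fair coin, and post $P_t=\bar p_t+\xi_t\mathbf 1\in F\cap I^K$.

The forecasters start anywhere in $\Theta$, with matrices $A_j=\lambda\,\mathrm{Id}$ and $\lambda=\min\{d,\sqrt{T/K}\}$. After round $t$, put $\phi_t=\phi(x_t,P_{t,J_t})$ and update only $j=J_t$:
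$$A_j\leftarrow A_j+\phi_t\phi_t^\top,\qquad \tilde\theta_{t+1,j}=\Pi_\Theta^{A_j}\Big(\tilde\theta_{t,j}-A_j^{-1}\phi_t\,(\tilde\theta_{t,j}^\top\phi_t-y_t)\Big).$$
Here $\Pi_\Theta^{A}$ is the projection in the norm $\|z\|_A^2=z^\top Az$. The forecasters are never restarted.

### 3.2 Hints

Epoch $k\ge0$ consists of the rounds $2^k\le t<2^{k+1}$. Its nominal length is $n=2^k$, and the last epoch may be cut short.

During each epoch, the following procedure runs separately for each $j$. It produces a hint $h_j$ and a strength $r_j$ for use in the next epoch.

Start with $r_j=0$, and run consecutive phases with levels $\sigma=1/n,2/n,4/n,\dots$. A phase starts with $S=0\in\mathbb R^d$ and $N=W=0$. In every round, whatever the report, set
$$z_t=\operatorname{sgn}(\bar p_{t,j}-\sigma S^\top x_t),$$
and then update
$$S\leftarrow S+z_tx_t,\qquad N\leftarrow N+z_t\bar p_{t,j},\qquad W\leftarrow W+z_t1\{J_t=j\}y_t .$$
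As soon as $N\ge\sigma n$, record $r_j=\sigma$ and $h_j=\mathrm{clip}(-W/(q_jN))$, and begin the next phase. Since $N\le n$, we have $r_j\le1$.

### 3.3 Slope estimates and exploration

Define
$$g_{t,j}=1\{J_t=j\}\,(\hat a_{t,j}+y_t/\xi_t).$$
An epoch of nominal length $n$ is *warm* if the outputs of the previous epoch satisfy $q_jr_j^2\ge\sqrt{K/n}$ for all $j$. Otherwise it is *cold*. Epoch 0 is cold.

**Cold epoch.** Index its rounds by $s=1,2,\dots$, start from any slope estimates, and use
$$v_s=\min\{1,\sqrt{K/s}\},\qquad \hat a_{s+1,j}=\mathrm{clip}\Big(\hat a_{s,j}-\frac{g_{s,j}}{q_js+1/v_s}\Big).$$

**Warm epoch.** Start from $\hat a_j=h_j$, and define
$$u_j(b)=\frac1{nq_jr_j^2}+q_jr_j|b-h_j|,\qquad v_t=\frac12\sum_ju_j(\hat a_{t,j}).$$
Warmness gives $1/(nq_jr_j^2)\le q_jr_j^2\le q_j$. Hence $u_j\le2q_j$ on $[\underline a,1]$, and $v_t\le1$.

Let $B_j(b,b')=\Psi_j(b)-\Psi_j(b')-\Psi_j'(b')(b-b')$, where $\Psi_j''=q_j/(\gamma u_j^2)$. The constant $\gamma=\gamma(\omega)\in(0,1]$ is fixed in Lemma 4. With $g'_{t,j}=g_{t,j}+q_jr_j\operatorname{sgn}(\hat a_{t,j}-h_j)$, update
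$$\hat a_{t+1,j}=\arg\min_{b\in[\underline a,1]}\big\{g'_{t,j}\,b+B_j(b,\hat a_{t,j})\big\}.$$

## 4. Proof of Theorem 1

We suppress $x$ when it is fixed. Since $R$ is quadratic,
$$R(p')-R(p)=\nabla R(p)^\top(p'-p)-\sum_jq_ja_j(p'_j-p_j)^2.\tag{3}$$
The set $F$ is convex and invariant under adding multiples of $\mathbf 1$. Optimality of $p^*$ therefore gives
$$R(p^*)-R(p)\ge\underline a\sum_jq_j(p_j-p_j^*)^2\qquad(p\in F),\tag{4}$$
$$\nabla R(p^*)^\top\mathbf 1=\sum_jq_j(\beta_j^\top x-2a_jp_j^*)=0.\tag{5}$$

Define the loss of the unperturbed menu, the forecast error and the slope cost:
$$\Delta_t=R(p_t^*;x_t)-R(\bar p_t;x_t),\qquad e_{t,j}=(\tilde\theta_{t,j}-\theta_j)^\top\phi(x_t,\bar p_{t,j}),$$
$$\ell_t=v_t+\sum_jq_j(\hat a_{t,j}-a_j)^2\le2 .$$
Put $Z=\mathbb E\sum_t\Delta_t$ and $Q=\mathbb E\sum_t\ell_t$.

### 4.1 Reduction to slope learning

**Lemma 1.** We have $\mathrm{Reg}_T\le Z+Q+4M$ and $\Delta_t\le C\big(\ell_t+\sum_jq_je_{t,j}^2\big)$.

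*Proof.* A misreport changes the mean revenue of its round by at most 4. With a truthful report, the expected revenue would be $\mathbb ER(P_t;x_t)$. By (3), the centred shock lowers this by $\omega^2v_t\sum_jq_ja_j\le v_t$ in conditional expectation. This proves the first claim.

For the second, the coordinates of $p_t^*$ span a subinterval of $I$ of length at most $\delta$. The interval defining $F_t$ has length at least $\delta$. So $p^\circ=p_t^*+s\mathbf 1\in F_t$ for some $|s|\le\omega\sqrt{v_t}$. By (3) and (5), $R(p_t^*)-R(p^\circ)\le v_t$.

At $\bar p_t$, the $j$th partial derivative of the objective in (2) exceeds that of $R$ by $q_j\zeta_j$, where
$$\zeta_j=e_{t,j}-(\hat a_{t,j}-a_j)\bar p_{t,j}.$$
First-order optimality in (2), together with (3), gives
$$R(p^\circ)-R(\bar p_t)\le\sum_jq_j\big[-\zeta_j(p_j^\circ-\bar p_{t,j})-a_j(p_j^\circ-\bar p_{t,j})^2\big]\le\sum_j\frac{q_j\zeta_j^2}{4\underline a}.$$
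Finally, $\zeta_j^2\le2e_{t,j}^2+2(\hat a_{t,j}-a_j)^2$. ∎

**Lemma 2.** $\mathbb E\sum_t\sum_jq_je_{t,j}^2\le C\,[K\psi_{T/K}(d)+M]$.

*Proof.* Fix $t$ and let $j=J_t$. Let $A$ and $A^+$ be the matrix of group $j$ before and after the update. Put $E_t=(\tilde\theta_{t,j}-\theta_j)^\top\phi_t$ and $f_t=\tilde\theta_{t,j}^\top\phi_t-y_t$. Projection is nonexpansive, so
$$\|\tilde\theta_{t+1,j}-\theta_j\|_{A^+}^2\le\|\tilde\theta_{t,j}-\theta_j\|_A^2+E_t^2-2f_tE_t+f_t^2\,\phi_t^\top(A^+)^{-1}\phi_t .$$

Condition on everything before $\epsilon_t$. Then $f_t$ has mean $E_t+(\theta_j-\theta_{G_t})^\top\phi_t$ and second moment at most 18. Both terms of this mean are at most 4 in absolute value, and the second vanishes in truthful rounds. Also
$$\phi_t^\top(A^+)^{-1}\phi_t=1-\frac{\det A}{\det A^+}\le\log\frac{\det A^+}{\det A}.$$

Now telescope, using $\operatorname{diam}(\Theta)^2\le5$. Apply the AM–GM inequality to the $K(d+1)$ eigenvalues of the final matrices. This gives
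$$\mathbb E\sum_tE_t^2\le5K\lambda+32M+18K(d+1)\log\Big(1+\frac{2T}{K(d+1)\lambda}\Big).$$
If $\lambda=d\le\sqrt{T/K}$, the terms other than $32M$ are $O(K\psi_{T/K}(d))$. If $\lambda=\sqrt{T/K}<d$, they are at most $41\sqrt{KT}=41K\psi_{T/K}(d)$, by $\log(1+z)\le z$.

Finally, let $E'_t=(\tilde\theta_{t,G_t}-\theta_{G_t})^\top\phi(x_t,P_{t,G_t})$. Then $E_t'^2\le E_t^2+16\cdot1\{J_t\ne G_t\}$. Jensen's inequality in $\xi_t$ gives $\mathbb EE_t'^2\ge\mathbb E\sum_jq_je_{t,j}^2$. ∎

The two lemmas give
$$Z\le C\,[Q+K\psi_{T/K}(d)+M].\tag{6}$$

### 4.2 The slope cost of one epoch

Let $m_{t,j}=\mathbb P\big(1\{J_t=j\}\ne1\{G_t=j\}\mid\mathcal F_{t-1}\big)$, so that $\mathbb E\sum_{t,j}m_{t,j}=2M$.

Given $\mathcal F_{t-1},x_t,G_t,J_t$, the mean of $y_t/\xi_t$ is $-a_{G_t}$. Also $|g_{t,j}|\le1\{J_t=j\}(3+|\epsilon_t|)/(\omega\sqrt{v_t})$. Hence
$$\big|\mathbb E[g_{t,j}\mid\mathcal F_{t-1}]-q_j(\hat a_{t,j}-a_j)\big|\le m_{t,j},\tag{7}$$
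$$\mathbb E[g_{t,j}^{2i}\mid\mathcal F_{t-1}]\le C\,\frac{q_j+m_{t,j}}{v_t^{\,i}}\qquad(i=1,2).\tag{8}$$
The constant in (8) depends only on $\omega$.

In the next two lemmas, sums run over one possibly truncated epoch of nominal length $n$. Expectations are conditional on the history at its start.

**Lemma 3.** In a cold epoch, $\mathbb E\sum_t\ell_t\le C\big[\sqrt{Kn}+\mathbb E\sum_{t,j}m_{t,j}\big]$.

*Proof.* We may take $n$ to be the actual length. If $n<K$, use $\ell_t\le2$. So assume $n\ge K$.

Fix $j$. Put $d_s=\hat a_{s,j}-a_j$ and $L_s=q_js+1/v_s$. The update gives
$$2g_{s,j}d_s\le L_s(d_s^2-d_{s+1}^2)+g_{s,j}^2/L_s .$$
Since $d_s^2\le1$ and $1/v_s$ is nondecreasing, summation by parts gives
$$\sum_sL_s(d_s^2-d_{s+1}^2)\le q_j\sum_sd_s^2+1/v_n .$$
Using (7), (8) and $v_sL_s=q_jsv_s+1$, we obtain
$$\mathbb E\sum_sq_jd_s^2\le\frac1{v_n}+C\sum_s\min\Big\{q_j,\frac1{sv_s}\Big\}+C\,\mathbb E\sum_sm_{s,j}.$$
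Sum over $j$. The claim follows from $K/v_n=\sqrt{Kn}$, $\min\{1,K/(sv_s)\}=v_s$ and $\sum_sv_s\le2\sqrt{Kn}$. ∎

**Lemma 4.** In a warm epoch,
$$\mathbb E\sum_t\ell_t\le C\sum_j\Big[\frac1{q_jr_j^2}+nq_j\min\big\{(h_j-a_j)^2,\ r_j|h_j-a_j|\big\}+\mathbb E\sum_tm_{t,j}\Big].$$

*Proof.* Fix $j$, drop it from the notation, and write $u_t=u(\hat a_t)$. Optimality of the update gives, for every $b\in[\underline a,1]$,
$$g'_t(\hat a_t-b)\le B(b,\hat a_t)-B(b,\hat a_{t+1})+\Xi_t,\tag{9}$$
where $\Xi_t=g'_t(\hat a_t-\hat a_{t+1})-B(\hat a_{t+1},\hat a_t)$.

We first bound $\Xi_t$. Let $s=|\hat a_{t+1}-\hat a_t|\le1$. Within distance $u_t/q$ of $\hat a_t$ we have $u\le2u_t$, and so $\Psi''\ge q/(4\gamma u_t^2)$ there.

- If $s\le u_t/q$, then $B(\hat a_{t+1},\hat a_t)\ge qs^2/(8\gamma u_t^2)$. Hence $\Xi_t\le2\gamma u_t^2g_t'^2/q$.
- If $s>u_t/q$, convexity gives $B(\hat a_{t+1},\hat a_t)\ge s/(8\gamma u_t)$. Hence $\Xi_t\le|g'_t|\,1\{8\gamma u_t|g'_t|>1\}\le(8\gamma u_t)^3g_t'^4$.

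The bounds (8) also hold for $g'_t$, because $|g_t'-g_t|\le q$. Using $v_t\ge u_t/2$ and $u_t\le2q$, we get
$$\mathbb E[\Xi_t\mid\mathcal F_{t-1}]\le C\gamma\,\frac{u_t(q+m_t)}q+C\gamma^3u_t(q+m_t)\le C_1\gamma\,(u_t+m_t),$$
where $C_1\ge1$ depends only on $\omega$. We fix $\gamma=1/(2C_1)$.

Next, we bound the initial divergence:
$$B(b,h)\le|b-h|\int_0^\infty\frac{q\,dz}{\gamma\,\big(1/(nqr^2)+qrz\big)^2}=\frac{nqr|b-h|}\gamma .$$

Let $f(b)=\frac q2(b-a)^2+qr|b-h|$. By (7), the conditional mean of $g'_t$ is within $m_t$ of a subgradient of $f$ at $\hat a_t$. Summing (9) therefore gives
$$\mathbb E\sum_t[f(\hat a_t)-f(b)]\le\frac{nqr|b-h|}\gamma+\mathbb E\sum_t\Big(\frac{u_t}2+\frac{3m_t}2\Big).$$
Since $f(\hat a_t)=\frac q2(\hat a_t-a)^2+u_t-1/(nqr^2)$, this rearranges to
$$\frac12\,\mathbb E\sum_t\big[q(\hat a_t-a)^2+u_t\big]\le\frac1{qr^2}+nf(b)+\frac{nqr|b-h|}\gamma+\frac32\,\mathbb E\sum_tm_t .$$
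Take the better of $b=h$ and $b=a$, and sum over $j$. ∎

### 4.3 Accuracy and strength of the hints

Let $Z_k,Q_k,M_k$ be the contributions of epoch $k$ to $Z,Q,M$.

**Lemma 5.** Let $(h_j,r_j)$ be the outputs of a complete epoch $k$, of length $n=2^k$.

(i) There are random variables $U_j\ge1$ and $V_j\ge0$, with $\mathbb EU_j^4\le C$ and $\sum_j\mathbb EV_j\le4M_k$, such that whenever $r_j>0$,
$$|h_j-a_j|\le\frac{\sqrt n\,U_j+V_j}{nq_jr_j}.$$

(ii) If $n\kappa^2\ge1600$, then
$$\mathbb P\big(r_j<\rho_j/80\text{ for some }j\big)\le Ke^{-\sqrt n/24}+\frac{16Z_k}{\underline a\,n\kappa}.$$

*Proof.* Fix $j$. Let $w_t$ be the value of $\sigma S$ before round $t$, which is $\mathcal F_{t-1}$-measurable. By the choice of $z_t$,
$$\frac\sigma2\big(\|S+z_tx_t\|^2-\|S\|^2\big)\le z_t\bar p_{t,j}-|\bar p_{t,j}-w_t^\top x_t|+\frac\sigma2 .$$
At all times $N\le\sigma n+1\le2\sigma n$. Summing over any initial segment of a phase gives
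$$\frac\sigma2\|S\|^2+\sum_t|\bar p_{t,j}-w_t^\top x_t|\le\frac52\sigma n .$$
The levels used in the epoch sum to at most $4r_j+2/n$. Thus, deterministically,
$$\|S\|\le\sqrt{5n}\ \text{ at all times},\qquad\sum_{t\in\text{epoch}}|\bar p_{t,j}-w_t^\top x_t|\le10nr_j+5.\tag{10}$$

*Part (i).* Condition on $(\mathcal F_{t-1},x_t)$ and write
$$1\{J_t=j\}y_t=q_j(\beta_j^\top x_t-a_j\bar p_{t,j})+b_t+\zeta_t,$$
where $\zeta_t$ is the left side minus its conditional mean. Mean demands are bounded by 2, so $\mathbb E|b_t|\le2\mathbb Em_{t,j}$ and $\mathbb E\zeta_t^4\le C$. With sums over the epoch, set
$$U_j=\sqrt5+\frac2{\sqrt n}\max_t\Big|\sum_{s\le t}z_s\zeta_s\Big|,\qquad V_j=\sum_t|b_t|.$$
The terms $z_t\zeta_t$ are martingale differences. The Doob and Burkholder inequalities give
$$\mathbb E\max_t\Big|\sum_{s\le t}z_s\zeta_s\Big|^4\le C\,\mathbb E\Big(\sum_t\zeta_t^2\Big)^2\le Cn^2 .$$
So $\mathbb EU_j^4\le C$.

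At the end of the last completed phase,
$$W+q_ja_jN=q_j\beta_j^\top S+\sum_{t\in\text{phase}}z_t(\zeta_t+b_t).$$
A phase is an interval of rounds, so by (10) the right side is at most $\sqrt nU_j+V_j$ in absolute value. Divide by $q_jN\ge nq_jr_j$. Clipping can only reduce the error.

*Part (ii).* Here $\rho_j\ge\kappa\ge40/\sqrt n$. Define $X_t=|p_{t,j}^*-w_t^\top x_t|$ if the current level is at most $\rho_j$, and $X_t=\rho_j$ otherwise. Then $\mathbb E[X_t\mid\mathcal F_{t-1}]\ge\rho_j$. By (10),
$$0\le X_t\le1+\rho_j\sqrt{5n}\le b:=3\rho_j\sqrt n .$$
Convexity of the exponential gives $\mathbb E[e^{-X_t/b}\mid\mathcal F_{t-1}]\le e^{-(1-1/e)\rho_j/b}$. By Markov's inequality,
$$\mathbb P\Big(\sum_tX_t\le n\rho_j/2\Big)\le e^{-n\rho_j/(8b)}=e^{-\sqrt n/24}.$$

Suppose instead that $\sum_tX_t>n\rho_j/2$ and $r_j<\rho_j/80$. Every level used is then at most $\max\{2r_j,1/n\}\le\rho_j$. By (10) and $n\rho_j\ge40$,
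$$\sum_t|\bar p_{t,j}-p_{t,j}^*|\ge\frac{n\rho_j}2-\frac{n\rho_j}8-5\ge\frac{n\rho_j}4 .$$
Cauchy–Schwarz and (4) now give $\sum_t\Delta_t\ge\underline a\,n\kappa/16$. This last event does not depend on $j$, and its probability is at most $16Z_k/(\underline a n\kappa)$. ∎

### 4.4 Summing the epochs

Consider epoch $k+1$, of nominal length $2n$ with $n=2^k$. Put
$$\hat D=\min\Big\{\sqrt{2n/K},\ \max_j\frac1{q_jr_j^2}\Big\}.$$
For $A,A'\ge0$ we have $\min\{(A+A')^2,r(A+A')\}\le4A^2+2rA'$, as one sees by comparing $A$ with $A'$. So in a warm epoch, Lemma 5(i) gives
$$2nq_j\min\{(h_j-a_j)^2,\ r_j|h_j-a_j|\}\le8\hat DU_j^2+4V_j .$$
In a cold epoch, $\sqrt{2Kn}=K\hat D\le\hat D\sum_jU_j^2$. Lemmas 3 and 4, followed by Cauchy–Schwarz, yield
$$Q_{k+1}\le CK(\mathbb E\hat D^2)^{1/2}+C(M_k+M_{k+1}).$$

We always have $\hat D^2\le2n/K$. If $\kappa>0$, we also have
$$\mathbb E\hat D^2\le C\Big(\frac1{\kappa^2}+\frac{Z_k}{K\kappa}\Big).$$
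For $n\kappa^2<1600$, this follows from $\hat D^2\le2n$. Otherwise, $\hat D\le80^2/\kappa$ outside the event of Lemma 5(ii). That event contributes at most $2ne^{-\sqrt n/24}+32Z_k/(\underline aK\kappa)$, and the first of these terms is bounded by a constant. Therefore
$$Q_{k+1}\le C\min\Big\{\sqrt{K2^k},\ \frac K\kappa+\sqrt{\frac{KZ_k}\kappa}\Big\}+C(M_k+M_{k+1}).\tag{11}$$

Let $\Gamma=K\psi_{T/K}(1/\kappa)\ge1$, and split the indices $k$ into two sets.

- For $2^k\le K/\kappa^2$, use the first entry of the minimum. These entries sum to at most $C\min\{\sqrt{KT},K/\kappa\}\le C\Gamma$. This covers every $k$ when $\kappa=0$.
- If other indices exist, their number $\nu$ is at most $1+\log_2(T\kappa^2/K)$, so $\nu K/\kappa\le C\Gamma$. By Cauchy–Schwarz, their second entries sum to at most $C(\Gamma+\sqrt{\Gamma Z})$.

Since $Q_0\le2$, we obtain $Q\le C(\Gamma+\sqrt{\Gamma Z}+M)$. Substitute this into (6) and absorb $\sqrt{\Gamma Z}$ by AM–GM. The result is
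$$Z+Q\le C\,[\Gamma+K\psi_{T/K}(d)+M].$$
Lemma 1 and monotonicity of $\psi$ complete the proof of Theorem 1. ∎

**Proof of the Corollary.** The regret bound is Theorem 1 combined with (1).

For the second claim, let $p_j^\#=\beta_j^\top x/(2a_j)$ be the unconstrained price. When $p^\#\in F$, we have $p^*=p^\#$. Otherwise $p^*\ne p^\#$, and (5) gives $\sum_jq_ja_j(p_j^*-p_j^\#)=0$. With two groups, both coordinates must then differ.

So each $p_j^*-p_j^\#$ is zero with positive probability and nonzero with positive probability. An affine function that vanishes on a set of positive Lebesgue measure is identically zero. Hence $p_j^*$ is not almost surely linear. The linear functions form a closed subspace of $L^1$, so $\rho_j>0$. ∎

## 5. Lower bounds

We use the van Trees inequality [17] in the following form. Let $\tau$ have density $r^{-1}\cos^2(\pi\tau/2r)$ on $[-r,r]$; call this the *prior of radius $r$*. Suppose the likelihood of the data is smooth in $\tau$, with centred score and Fisher information $\mathcal I(\tau)$. Then, for every Lipschitz $\Lambda$ and every estimator $\hat\Lambda$,
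$$\mathbb E(\hat\Lambda-\Lambda(\tau))^2\ge\frac{(\mathbb E\Lambda'(\tau))^2}{\mathbb E\mathcal I(\tau)+\pi^2/r^2}.\tag{12}$$

We apply (12) in round $t$ conditionally on $x_t$, which is independent of the past. The data consist of the past observations, the seller's randomness, and any parameter coordinates independent of $\tau$. If $\dot\mu_s$ is the $\tau$-derivative of mean demand at the price charged in round $s$, then the score is $\sum_{s<t}\dot\mu_s\epsilon_s$. Hence $\mathbb E\mathcal I=\mathbb E\sum_{s<t}\dot\mu_s^2$.

We also use the following implication, for $\mathcal B\ge0$ and $q>0$:
$$\mathcal B\ge c\sum_{t=1}^T\frac q{q(t-1)r^2+\mathcal B+r^{-2}}\quad\Longrightarrow\quad\mathcal B\ge\frac c{1+c}\,r^{-2}\log(1+qTr^4).\tag{13}$$
Indeed, comparison with an integral shows that the sum is at least
$$r^{-2}\log\Big(1+\frac{qTr^4}{1+\mathcal Br^2}\Big)\ge r^{-2}\log(1+qTr^4)-\mathcal B .$$

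### 5.1 A local lower bound

Fix an instance with i.i.d. contexts, truthful buyers and standard Gaussian noise. Fix a group $j$ and a vector $w$. Let $\theta^\tau$ be obtained by replacing $(\beta_j,a_j)$ with $(\beta_j+\tau w,\ a_j+\tau)$, and let $p^\tau$ be its optimal fair menu. Put
$$L=\frac{\|w\|+2}{2\underline a\sqrt{\min_iq_i}}.$$

**Lemma 6.** Suppose $\theta^\tau\in\Theta^K$ for all $|\tau|\le r$.

(i) If $|\tau|,|\tau'|\le r$ and $p^\tau(x)\in I^K$, then $\|p^{\tau'}(x)-p^\tau(x)\|_\infty\le L|\tau'-\tau|$.

(ii) Suppose also that $p^\tau(x)\in I^K$ almost surely for all $|\tau|\le r$, and that
$$\|w^\top x-2p_j^0\|_{L^2}\ge s\ge8Lr,\qquad\|w^\top x-p_j^0\|_{L^2}\le Ar .$$
Then every policy has regret at least $c\,r^{-2}\log(1+Tr^4)$ at some $\theta^\tau$ with $|\tau|\le r$. Here $c>0$ depends only on $\underline a,q_j,L,s,A$.

*Proof.* (i) Adding the first-order optimality conditions at $\tau$ and $\tau'$ gives
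$$2\underline a\sum_iq_i(p_i^{\tau'}-p_i^\tau)^2\le(\tau'-\tau)\,q_j\,(w^\top x-2p_j^\tau)(p_j^{\tau'}-p_j^\tau).$$
The claim follows because $|w^\top x-2p_j^\tau|\le\|w\|+2$.

(ii) Let $\mathcal B$ be the Bayes regret under the prior of radius $r$. Using the unperturbed slopes $a_i$, define
$$\Lambda(\tau,x)=\sum_iq_ia_ip_i^\tau(x),\qquad\hat\Lambda_t=\sum_iq_ia_iP_{t,i}.$$
By (4) and Jensen's inequality, the Bayes regret of round $t$ is at least $\underline a\,\mathbb E(\hat\Lambda_t-\Lambda(\tau,x_t))^2$.

Equation (5), applied to $\theta^\tau$ and to $\theta^0$, gives
$$\Lambda(\tau,x)=\Lambda(0,x)+\tfrac12q_j\tau\,(w^\top x-2p_j^\tau(x)).$$
By (i), $\partial_\tau\Lambda$ is within $2q_jLr$ of $\frac12q_j(w^\top x-2p_j^0)$ for almost every $\tau$. So its prior mean has $L^2$ norm in $x$ at least $q_js/4$.

In round $t'$ we have $\dot\mu_{t'}=1\{G_{t'}=j\}(w^\top x_{t'}-P_{t',j})$. Split this difference at $p_j^0$ and $p_j^\tau$, and use (i) and (4). The information before round $t$ then satisfies
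$$\mathbb E\mathcal I\le3(t-1)(A^2+L^2)r^2+3\mathcal B/\underline a .$$
Apply (12), average over $x_t$, sum over $t$, and use (13) with $q=1$. ∎

### 5.2 Proof of Theorem 3

The optimal menu is the maximizer of a uniformly strongly concave quadratic over a fixed closed convex set. It is therefore continuous in $\theta$, uniformly over $\|x\|\le1$. So all parameters near $\theta$ satisfy the assumptions of Section 1, and $\kappa$ is continuous at $\theta$.

Suppose first that no $p_j^*$ is almost surely linear. Then $\kappa$ is bounded away from zero near $\theta$, and Theorem 1 gives $O(\log T)$. For the lower bound, apply Lemma 6 with $w=0$, a small fixed $r$, and $A=1/r$. This gives $\Omega(\log T)$.

Suppose next that $p_j^*=w^\top x$ almost surely. Theorem 1 gives $O(\sqrt T)$. For large $T$, apply Lemma 6 with this $w$, $A=0$, $s=\|p_j^*\|_{L^2}>0$ and $r=T^{-1/4}$. This gives $\Omega(\sqrt T)$. ∎

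### 5.3 Proof of Theorem 2(a)

Take $x_t=1$ and $(\beta_j,a_j)=\big(\frac{1+\tau_j}4,\frac12+\tau_j\big)$. For groups with $q_jT\ge1$, draw the $\tau_j$ independently from priors of radius $r_j=(q_jT)^{-1/4}/16$. For the other groups, set $\tau_j=0$.

The unconstrained price $(1+\tau_j)/(4+8\tau_j)$ is within $|\tau_j|/3$ of $1/4$, and its derivative is at most $-1/6$. So the fairness constraint is slack, and the Bayes regret equals $\sum_j\mathcal B_j$, where
$$\mathcal B_j=\mathbb E\sum_tq_ja_j(P_{t,j}-p_j^*)^2 .$$
Here $\dot\mu_s=1\{G_s=j\}(\frac14-P_{s,j})$. The information about $\tau_j$ before round $t$ is thus at most $2q_j(t-1)r_j^2+8\mathcal B_j$. By (12) and (13), $\mathcal B_j\ge c\sqrt{q_jT}$. ∎

### 5.4 Proof of Theorem 2(b)

Set
$$d'=\min\{d-2,\lfloor\sqrt T\rfloor\},\qquad\varepsilon^2=\max\{1152\kappa_0,\ T^{-1/2}/256\},$$
so that $0<\varepsilon\le1/16$. Let $x=\frac12(1,\chi,\mathbf e_i)$, padded with zeros. Here $\chi$ is uniform on $\{-1,0,1\}$, and $\mathbf e_i$ is an independent uniform basis vector of $\mathbb R^{d'}$.

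The base instance has $a_1=a_2=\frac12$, $\beta_1=(\frac34,2\varepsilon,0)$ and $\beta_2=(\frac12,0,0)$. Its fair prices are
$$p_1^*=\tfrac38+\varepsilon\chi-\tfrac\varepsilon2\chi_+,\qquad p_2^*=\tfrac14+\tfrac\varepsilon2\chi_+ .$$
For each fixed $i$, their second differences in $\chi$ have absolute value $\varepsilon/2$. Linear functions have second difference zero. Hence $\rho_j\ge\varepsilon/12$. If the fair prices move by at most $\varepsilon/24$, we still have $\kappa\ge\varepsilon^2/1152\ge\kappa_0$.

We prove three lower bounds.

**Nonlinearity.** Apply Lemma 6 with $j=2$, $w=(\frac12,0,0)$, $s=\frac14$, $r=c_1\varepsilon$ and $A=1/c_1$. For a small absolute $c_1$, part (i) shows that every instance in the family is admissible and has $\kappa\ge\kappa_0$. Now $r^{-2}$ is within absolute constant factors of $D=\min\{1/\kappa_0,\sqrt T\}$. So part (ii) gives regret at least
$$cD\log(1+T/D^2)\ge c'\psi_T(1/\kappa_0).$$

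**Dimension.** Add $(0,0,\tau_1,\dots,\tau_{d'})$ to both $\beta_j$, where the $\tau_i$ have independent priors of radius $1/(4\sqrt{d'})$. The parameters stay in $\Theta$. Both fair prices shift by $\tau_i/2$, which is a linear function of $x$. They stay in $I$, and $\kappa$ is unchanged.

The information about $\tau_i$ before round $t$ is $(t-1)/(4d')$. By (4) and (12), the Bayes regret is at least
$$c\sum_{t=1}^T\frac1{(t-1)/d'+d'}\ge c\,d'\log(1+T/d'^2)\ge c'\psi_T(d).$$
The last step uses $\frac13\min\{d,\sqrt T\}\le d'\le\sqrt T$.

**Misreports.** This step follows the idea of [1, Theorem 1]. Use the base instance, and in each round toss an independent coin with heads probability $M_0/T$. On heads the buyer reports group 2, and on tails the buyer is truthful. Then $M=M_0/2$.

On heads both groups face the same price, whereas $p_1^*-p_2^*\ge1/16$. By (4), the expected loss is then at least $2^{-12}$. On tails the expected loss is nonnegative. So the regret is at least $2^{-12}M_0$.

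The largest of the three bounds is at least their average. Subadditivity of $\psi_T$ completes the proof. ∎

## 6. Scope

As in [1], the proportions $q_j$ and the horizon are known, and each group's price slope does not depend on the context. We claim no improvement for the context-dependent slopes of [4–6]. Joint sharpness in $(T,d,\kappa,M)$ is proved for two equal groups. For many unequal groups, a gap remains between $\sum_j\sqrt{q_jT}$ and $\sqrt{KT}$.
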